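\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, mathtools, hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\oC}{\overline{C}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HF}{HF}

\begin{document}
\title{Tutte Short Exact Sequences of Graphs and Matroids over Arbitrary Fields}
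\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Manjunath related the toppling critical modules of a graph $G$, a contraction $G/e$ and a deletion $G\setminus e$ by a short exact sequence. His theorem requires characteristic two, and its first term involves a kernel that is left undetermined. We establish the sequence over every field, compute the kernel, and characterise the pairs $(G,e)$ for which the sequence splits. We also construct a short exact sequence over $\K[t]$ that specialises to the $G$-parking sequence at $t=0$ and to the toppling sequence at $t=1$. These sequences come from a Tutte short exact sequence that exists for every matroid. As an application, we refine Merino's theorem by divisor classes.
\end{abstract}

\section{Introduction}

Let $G$ be a connected undirected multigraph with vertex set $V=\{v_1,\dots,v_n\}$. Suppose that it has $m$ edges, of which $\ell$ are loops, and put $g=m-n+1$. Let $\K$ be a field and $R=\K[x_1,\dots,x_n]$. The toppling ideal $I_G$ and the $G$-parking function ideal $M_G$ define one-dimensional Cohen--Macaulay quotients of $R$. Their canonical modules, graded so that the generators have degree $\ell$, are the \emph{toppling critical module} ${\rm CTopp}_G$ and the \emph{$G$-parking critical module} ${\rm CPark}_G$.

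Manjunath \cite[Theorems 1.1 and 1.2]{Man22} constructed a deletion-contraction short exact sequence for each of these modules. The toppling sequence is proved in characteristic two. Its first term is ${\rm CTopp}_{G/e}/\ker(\psi_1)$ for an explicit map $\psi_1$. That paper leaves the following questions open.
\begin{enumerate}
\item Does the toppling sequence exist over every field, and what is $\ker(\psi_1)$? (Remarks 1.4 and 1.5 there.)
\item Does it split? (Remark 1.3.)
\item Is there a sequence that interpolates between the two? (Remark 2.1.)
\item Do the sequences generalise to matroids? (Subsection 1.2.)
\end{enumerate}
We answer all four. The method is to prove one exact sequence in a ring with two variables per edge, and then to compute what happens to it under specialisation.

{\bf Notation:} Throughout, $e$ is a non-bridge joining distinct vertices $v_1$ and $v_2$, and $H=G\setminus e$. There are $a_{ij}$ edges between $v_i$ and $v_j$. We put $m_e=a_{12}$ and $d=\sum_{j\geq 3}a_{1j}$. In $G/e$ the two ends of $e$ form one vertex $v_{1,2}$, and the other $m_e-1$ edges between them become loops. Let $L=x_1-x_2$ and $R_e=R/(L)=\K[x,x_3,\dots,x_n]$, where $x$ is the variable of $v_{1,2}$. For an $R$-module $C$ we write $\oC=C\otimes_RR_e=C/LC$.

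Let $\delta=v_1-v_2$, and let $p_e$ be the index of the subgroup generated by $\delta$ in the Jacobian $\Jac(G)$. The number of spanning trees is $\tau(G)$. A divisor is \emph{winnable} if it is linearly equivalent to an effective divisor. For $U\subseteq V$, the divisor $D_U$ has one chip on $u\in U$ for each edge from $u$ to $U^c=V\setminus U$.

\subsection{Tutte Short Exact Sequences}

{\bf Toppling Tutte Short Exact Sequence:} We abbreviate ${\rm CTopp}_G$ to $C_G$. The maps $\psi_1:C_{G/e}\to\oC_G$ and $\phi_1:\oC_G\to\oC_{G\setminus e}$ are described in Section \ref{maps_sect}. In characteristic two they are the maps of \cite{Man22}.

\begin{theorem}{\rm\bf (Toppling Tutte Short Exact Sequence)}\label{topp_theo}
Let $\K$ be any field and let $b=x^{d}-\prod_{j\geq3}x_j^{a_{1j}}$. Then
\[
\ker(\psi_1)=x\,C_{G/e}+(0:_{C_{G/e}}b),
\]
and the following sequence of graded $R_e$-modules is exact:
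\begin{equation}\label{topp_seq}
0\to \frac{C_{G/e}}{x\,C_{G/e}+(0:_{C_{G/e}}b)}\xrightarrow{\psi_1}\oC_G\xrightarrow{\phi_1}\oC_{G\setminus e}\to0 .
\end{equation}
The image of $\psi_1$ is $(0:_{\oC_G}x)$, and its dimension over $\K$ is $\tau(G/e)-p_e$.
\end{theorem}

\begin{theorem}{\rm\bf (Split Exactness)}\label{split_theo}
Over any field, the sequence \eqref{topp_seq} splits if and only if the following two conditions hold in the graph $H=G\setminus e$.
\begin{enumerate}
\item[\rm(S1)] For some pair of adjacent vertices, the edges joining them form a cut that separates $v_1$ from $v_2$, and $k(v_1-v_2)$ is principal, where $k$ is the number of these edges.
\item[\rm(S2)] For each $U\subset V$ with $v_1\in U$ and $v_2\notin U$, at least one of $D_U-v_1$ and $D_U-v_2$ is winnable.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{split_cor}
If $G$ is simple, then \eqref{topp_seq} splits if and only if $e$ lies on exactly one cycle. If $m_e\geq2$, then it splits if and only if the edges between $v_1$ and $v_2$ form a cut of $G$.
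\end{corollary}

{\bf Interpolating Tutte Short Exact Sequence:} Choose a sink $q\in V$ and a positive integer $\theta_u$ for each $u\neq q$. Put $\theta(U)=\sum_{u\in U}\theta_u$. Let $t$ be a variable of degree zero or an element of $\K$, and let $\cR$ be $R[t]$ or $R$ accordingly. Define
\[
I_{G,t}=\big(\bx^{D_U}-t^{\theta(U)}\bx^{D_{U^c}}:\ \emptyset\neq U\subseteq V\setminus\{q\}\big),\quad
C_{G,t}=\Ext^{n-1}_{\cR}(\cR/I_{G,t},\cR(-m)).
\]
This is a Gr\"obner degeneration of the kind used in \cite{MSW15}. We have $C_{G,0}={\rm CPark}_G$ and $C_{G,1}={\rm CTopp}_G$. The graphs $G\setminus e$ and $G/e$ inherit the sink and the weights. If $q$ is not an end of $e$, then $v_{1,2}$ has weight $\theta_{v_1}+\theta_{v_2}$.

\begin{theorem}{\rm\bf (Interpolating Tutte Short Exact Sequence)}\label{family_theo}
Let $\K$ be any field and $q=v_2$.
\begin{enumerate}
\item[\rm(i)] For a variable $t$, there is an exact sequence of graded $R_e[t]$-modules
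\[
0\to C_{G/e,t}/xC_{G/e,t}\xrightarrow{\psi_t}\oC_{G,t}\xrightarrow{\phi_t}\oC_{G\setminus e,t}\to0 .
\]
\item[\rm(ii)] Specialise $t$ to any element of $\K$, and put $b_t=x^d-t^{\theta_{v_1}}\prod_{j\geq3}x_j^{a_{1j}}$. Then $\phi_t$ is surjective, its kernel is the image of $\psi_t$, and the kernel of $\psi_t$ on $C_{G/e,t}$ is $xC_{G/e,t}+(0:_{C_{G/e,t}}b_t)$.
\end{enumerate}
\end{theorem}

At $t=0$ the element $b_0=x^d$ is a non-zero divisor, and (ii) gives the $G$-parking sequence \cite[Theorem 1.1]{Man22}. At $t=1$ it gives \eqref{topp_seq}. For an arbitrary sink there is a six-term exact sequence, stated in Proposition \ref{six_prop}.

{\bf Matroid Tutte Short Exact Sequence:} Let $M$ be a matroid of rank $r$ on a set $E$. Give $S=\K[y_f,z_f:f\in E]$ the $\Z^E$-grading in which $y_f$ and $z_f$ have degree the $f$-th unit vector. Let $J_M$ be generated by the monomials $\prod_{f\in C}y_f$, where $C$ runs over the cocircuits of $M$. We say that a $\Z^E$-graded ideal $J$ has \emph{type $M$} if it has the same Hilbert function as $J_M$. Its \emph{critical module} is
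\[
\Omega(J)=\Ext^r_S(S/J,S(-\one)),\qquad \one=(1,\dots,1).
\]
Besides $J_M$ itself, examples include unimodular Lawrence ideals \cite{BPS01} and the ideals of closures of linear spaces in products of lines \cite{AB16}.

\begin{theorem}{\rm\bf (Matroid Tutte Short Exact Sequence)}\label{matroid_theo}
Let $M$ be any matroid, $J$ an ideal of type $M$, and $e\in E$ neither a loop nor a coloop. Let $\lambda\in\K y_e+\K z_e$ be a non-zero divisor on $S/J$; one exists if $\K$ is infinite. Write $S/(\lambda)=S'[w]$, where $S'=\K[y_f,z_f:f\neq e]$. Then
\[
J/e:=J\cap S'\qquad\text{and}\qquad J\setminus e:=\{s\in S':ws\in JS'[w]\}
\]
have types $M/e$ and $M\setminus e$. There is an exact sequence of $\Z^E$-graded $S'[w]$-modules
\[
0\to\Omega(J/e)\to\Omega(J)/\lambda\Omega(J)\to\Omega(J\setminus e)\otimes_\K\K[w]\to0,
\]
where $w$ acts as zero on the first term.
\end{theorem}

\subsection{Motivation and Applications}

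{\bf A Refinement of Merino's Theorem:} Merino's theorem \cite{Mer97} identifies the Hilbert series of the critical modules with an evaluation of the Tutte polynomial. It is deduced in \cite{Man22} from the $G$-parking sequence, and the unknown kernel is named there as the obstacle to using the toppling sequence. The toppling sequence carries a finer grading, by the group $\Pic_e=\Pic(G)/\Z\delta$. This group is a common quotient of $\Pic(G)$, $\Pic(G\setminus e)$ and $\Pic(G/e)$. For each of these graphs $\Gamma$ and each $p\in\Pic_e$, let $u_\Gamma(p)$ be the number of unwinnable classes of $\Pic(\Gamma)$ that map to $p$.

\begin{corollary}\label{merino_cor}
For every $p\in\Pic_e$ we have $u_G(p)=u_{G/e}(p)+u_{G\setminus e}(p-v_{1,2})$.
\end{corollary}

Summing over the classes $p$ of a given degree yields Merino's theorem.

{\bf Related Work and Related Sequences:} Mohammadi and Shokrieh \cite{MoSh16} obtained $I_G$ from the graphic Lawrence ideal of \cite{BPS01} by a regular sequence. We apply their idea to canonical modules. Ideals of type $M$ are Cartwright--Sturmfels ideals in the sense of Conca, De Negri and Gorla, who proved that this class is closed under elimination, linear sections and colons \cite{CDG20}. Theorem \ref{matroid_theo} is a short consequence of their theory. It does not settle Stanley's $O$-sequence conjecture, which motivates the fourth question above. Deletion-contraction sequences for zonotopal algebras and power ideals appear in \cite{Len12,CL26}. The index $p_e$ is studied in \cite{BDF18}.

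\section{The Maps and Proof Sketch}\label{maps_sect}

Orientations ignore loops. We shall attach an element $[\A]\in C_{G,t}$ to \emph{every} acyclic orientation $\A$ of $G$, and these elements generate $C_{G,t}$. If $u\neq q$ is a sink of $\A$ and $\A'$ is obtained by reversing the edges at $u$, then
\begin{equation}\label{flip_eq}
[\A]=t^{\theta_u}[\A'].
\end{equation}

{\bf The Maps $\psi_t$ and $\phi_t$:} An acyclic orientation $\A$ of $G/e$ has two lifts to $G$. In $\A_{e^+}$ the edges between $v_1$ and $v_2$ point to $v_2$, and in $\A_{e^-}$ they point to $v_1$. The maps are given by formulas that do not involve $t$:
\begin{equation}\label{maps_eq}
\psi_t[\A]=x^{m_e-1}\big([\A_{e^+}]-[\A_{e^-}]\big),\qquad \phi_t[\A']=[\A'\setminus e].
\end{equation}
For $t=1$ in characteristic two, these are the formulas of \cite{Man22}. For $t=0$ and $q=v_2$, relation \eqref{flip_eq} shows that $[\A]=0$ unless $v_2$ is the only sink of $\A$. Hence $[\A_{e^-}]=0$, and $[\A'\setminus e]=0$ when $v_1$ is a sink of $\A'\setminus e$. So \eqref{maps_eq} also gives the $G$-parking maps of \cite{Man22}, up to the signs in the presentation used there.

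The proofs have three parts.
\begin{enumerate}
\item {\bf The sequence before specialisation.} For the Lawrence ideal of a graph, the critical module is spanned by the interior lattice points of a cone. Exactness reduces to a statement about intervals of integers.
\item {\bf Specialisation.} Passing to one variable per vertex produces a long exact sequence of $\Tor$. Its two $\Tor_1$ terms are canonical modules of the same ring, and this determines the kernel.
\item {\bf Splitting.} A section forces $x_1^k-x_2^k$, where $k$ is the order of $\delta$ on $H$, to give a minimal relation of $C_H$. This yields (S1). Condition (S2) is what allows divisors to be moved consistently from $H$ to $G$.
\end{enumerate}

\begin{example}{\bf (Triangle)}
Let $G=K_3$, and let $\A$ be the orientation of $G/e$ with sink $v_{1,2}$. The generators $\alpha=[\A_{e^+}]$ and $\beta=[\A_{e^-}]$ of $C_G$ satisfy
\[
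x_1\alpha=x_2\beta,\qquad x_2\alpha=x_3\beta,\qquad x_3\alpha=x_1\beta .
\]
Here $C_{G/e}=R_e/(x^2-x_3^2)$ and $b=x-x_3$. The annihilator of $b$ is generated by $x+x_3$, so $\ker(\psi_1)=(x,x_3)C_{G/e}$. The image of $\psi_1$ is $\K(\alpha-\beta)$. Sending the generator of $\oC_H=R_e/(x-x_3)$ to $\alpha$ splits the sequence. \qed
\end{example}

\begin{example}{\bf (Four Cycle with Multiplicities)}
Let $H$ be the path $v_1,v_3,v_4,v_2$ with edge multiplicities $2,3,6$ in this order. Both (S1) and (S2) hold, so \eqref{topp_seq} splits. With multiplicities $3,2,6$, condition (S1) still holds. However, for $U=\{v_1,v_3\}$ the only effective divisors equivalent to $D_U$ are $2v_3$ and $2v_4$. So (S2) fails and the sequence does not split. \qed
\end{example}

\section{Preliminaries}

\subsection{Divisors and Set Firing}\label{div_subsect}

Let $\Delta=\Delta_G$ be the Laplacian, so that $\Delta\one_U=D_U-D_{U^c}$. We write $\sim_G$ for linear equivalence on $G$. The ring $R/I_G$ has a basis indexed by the winnable classes in $\Pic(G)$. For each vertex $u$, the ring $R/(I_G+(x_u))$ has dimension $\tau(G)$.

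For an acyclic orientation $\A$, let $D_\A=\sum_u({\rm outdeg}_\A(u)-1)u$. We use two facts from \cite[Section 3]{BN07}.
\begin{itemize}
\item The divisor $D_\A$ is unwinnable.
\item If $F$ is effective and $F-u$ is unwinnable, then $F'-u\leq D_\A$ for some effective $F'\sim F$ and some acyclic $\A$. One takes $F'$ to be $u$-reduced.
\end{itemize}
The next lemma is also standard.

\begin{lemma}\label{level_lem}
Let $F$ and $F'$ be effective with $F-F'=\Delta h$. Write $h$, up to a constant, as $\one_{U_1}+\dots+\one_{U_j}$ with $\emptyset\neq U_1\subseteq\dots\subseteq U_j\neq V$. Then each $F_l=F-\sum_{i\leq l}\Delta\one_{U_i}$ is effective, and $F_{l-1}\geq D_{U_l}$.
\end{lemma}
\begin{proof}
The divisor $\Delta\one_U$ is non-negative on $U$ and non-positive outside $U$. Hence $F_l\geq F'$ on $U_l$, and $F_l\geq F$ outside $U_l$. The second claim follows because $F_l=F_{l-1}-D_{U_l}+D_{U_l^c}$ and the last two terms have disjoint supports.
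\end{proof}

In particular $I_{G,1}=I_G$, as shown in \cite{CRS02}.

We fix one instance of the lemma. Let $k$ be the order of $\delta$ in $\Pic(H)$, and apply the lemma on $H$ to $F=kv_1$ and $F'=kv_2$. The sum of $\Delta_Hh=k\delta$ over each $U_l$ is positive. So every $U_l$ contains $v_1$ and omits $v_2$. We call $U_1,\dots,U_j$ the \emph{level sets} of $k\delta$.

\begin{lemma}\label{zero_lem}
Let $t\in\overline\K$, and let $\mathbf a\neq0$ be a zero of $I_{G,t}$. Then $a_q\neq0$. If $t\neq0$, then no coordinate of $\mathbf a$ vanishes. In particular, the zero set of $I_{G,t}$ has dimension at most one.
\end{lemma}
\begin{proof}
Let $U$ be the support of $\mathbf a$, and suppose that $U\neq V$. Since $G$ is connected, $\mathbf a^{D_{U^c}}=0\neq\mathbf a^{D_U}$. If $q\notin U$, the generator indexed by $U$ does not vanish at $\mathbf a$. If $q\in U$ and $t\neq0$, the generator indexed by $U^c$ does not vanish.
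\end{proof}

\subsection{Canonical Modules and Specialisation}\label{can_subsect}

We use the following facts from \cite[Sections 3.3 and 3.6]{BH98}. Let $A$ be a graded Cohen--Macaulay quotient of a polynomial ring.
\begin{itemize}
\item If $A'$ is a Cohen--Macaulay quotient of $A$ of the same dimension, then $\Hom_A(A',\omega_A)=\omega_{A'}$.
\item If $\dim A=1$ and $x$ is a linear parameter, then $x$ is a non-zero divisor on $\omega_A$. Up to a twist, $\omega_A/x\omega_A$ is the $\K$-dual of $A/xA$.
\end{itemize}

We also need generic perfection \cite[Theorem 3.5]{BV88}, in the following form.

\begin{lemma}\label{perf_lem}
Let $S/J$ have codimension $r$ and a free resolution $\mathbf F$ of length $r$. Let $S\to\cR$ be a homomorphism to a polynomial ring over $\K$ such that $J\cR$ is a proper ideal of height at least $r$. Then $\mathbf F\otimes\cR$ and $\mathbf F^*\otimes\cR$ are acyclic. Hence $\Omega=\Ext^r_S(S/J,S)$ satisfies
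\[
\Omega\otimes_S\cR=\Ext^r_\cR(\cR/J\cR,\cR),\qquad \Tor^S_i(\Omega,\cR)=0\quad(i>0).
\]
The modules $\cR/J\cR$ and $\Omega\otimes_S\cR$ are perfect of grade $r$.
\end{lemma}

\section{The Matroid Tutte Short Exact Sequence}

\subsection{Ideals of Type $M$}

Counting standard monomials shows that $S/J_M$ has Hilbert function
\[
\HF_M(s)=\sum_{I}\prod_{f\in I}s_f\qquad(s\in\mathbb N^E),
\]
where $I$ runs over the complements of the spanning sets of $M$. Write $s=(s',s_e)$. If $e$ is neither a loop nor a coloop, then
\begin{equation}\label{hf_eq}
\HF_M(s)=\HF_{M/e}(s')+s_e\HF_{M\setminus e}(s').
\end{equation}
A loop $e$ multiplies the Hilbert function by $s_e+1$, and a coloop leaves it unchanged.

\begin{lemma}\label{betti_lem}
Let $J$ have type $M$. Then $S/J$ is Cohen--Macaulay of codimension $r$. In the minimal free resolution of $\Omega(J)$, the generators in homological degree $i$ have degrees $\one_F$, where $F$ is a flat of rank $i$. If $\K$ is infinite, then $\K y_e+\K z_e$ contains a non-zero divisor on $S/J$.
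\end{lemma}
\begin{proof}
We may assume that $\K$ is infinite. Two Borel-fixed ideals with the same multigraded Hilbert series are equal if one of them is radical \cite[Theorem 2.5]{CDG15}; this extends an argument of \cite{CS10}. The ideal $J_M$ is radical and Borel-fixed, so it is the multigraded generic initial ideal of $J$. The variable $z_e$ is a non-zero divisor modulo $J_M$. It is therefore one modulo $J$ after a general change of coordinates.

The ideal $J_M$ is the Stanley--Reisner ideal of the independence complex of the dual matroid. By Hochster's formula, its Betti numbers in homological degree $r-i$ lie in the degrees $\one-\one_F$, where $F$ is a flat of rank $i$ \cite{Sta77,NPS02}. The Betti numbers of $J$ are bounded by those of an initial ideal \cite[Theorem 8.29]{MiSt05}. So $S/J$ has a resolution of length $r$, which is its codimension. Dualising gives the statement about $\Omega(J)$.
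\end{proof}

\subsection{Exactness}

\begin{proof}[Proof of Theorem \ref{matroid_theo}]
Decompose by the degree in $e$:
\[
S/(J+(\lambda))=\bigoplus_{i\geq0}(S'/J_i)\,w^i,\qquad J/e=J_0\subseteq J\setminus e=J_1\subseteq J_2\subseteq\cdots .
\]
Since $\lambda$ is a non-zero divisor, \eqref{hf_eq} shows that $J_0$ has type $M/e$ and that $J_i$ has type $M\setminus e$ for all $i\geq1$. Hence $J_i=J_1$ for $i\geq1$. We obtain an exact sequence
\[
0\to w\cdot(S'/J_1)[w]\to S/(J+(\lambda))\to S'/J_0\to0 .
\]
By Lemma \ref{betti_lem}, all three terms are Cohen--Macaulay of codimension $r$ over $S'[w]$. So the functor $\Ext^r_{S'[w]}(-,S'[w](-\one))$ preserves exactness. It sends the three terms to $\Omega(J\setminus e)\otimes\K[w]$, $\Omega(J)/\lambda\Omega(J)$ and $\Omega(J/e)$, respectively.
\end{proof}

\subsection{The Lawrence Ideal of a Graph}

We now make the sequence explicit for graphs. Replace each edge $f$ of $G$ by two opposite arcs $f^+$ and $f^-$, with variables $y_f$ and $z_f$. We take $e^+$ to point to $v_2$. Call two integer functions on the arcs equivalent if they differ by a function $a\mapsto h({\rm head}\,a)-h({\rm tail}\,a)$ with $h\in\Z^V$.

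The sum $c(Z)$ of a function $c$ over a directed cycle $Z$ depends only on the class of $c$. Here loops and the pairs $f^+f^-$ count as directed cycles. Taking shortest-path potentials shows that a class contains a non-negative function if and only if $c(Z)\geq0$ for all $Z$. These classes therefore form a positive normal affine semigroup, and we write $\by^c$ for the corresponding monomials.

The semigroup ring is $S/J_G$, where $J_G$ is the \emph{Lawrence ideal} of $G$. It is generated by the \emph{cut binomials} $\by^{{\rm in}(U)}-\by^{{\rm out}(U)}$, formed from the arcs entering and leaving a set $U$ \cite[Section 5]{BPS01}. By the Danilov--Stanley theorem \cite[Theorem 6.3.5]{BH98}, the canonical module, with its grading by classes, is the ideal
\[
\Omega_G={\rm span}\{\by^c: c(Z)\geq1\text{ for every directed cycle }Z\}.
\]
We give $\by^c\in\Omega_G$ the degree $(c(f^+)+c(f^-)-1)_{f\in E}$.

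Write $c'$ for the restriction of $c$ to $H$, and put $s=c(e^+)+c(e^-)$. Extension by zero identifies the classes of $G/e$ with the classes of $G$ that have $s=0$.

\begin{proposition}\label{law_prop}
The type of $J_G$ is the cycle matroid of $G$, so $\Omega_G=\Omega(J_G)$. For $\lambda=y_e-z_e$, let $w$ be the common image of $y_e$ and $z_e$ in $S/(\lambda)$. Then the sequence of $S'[w]$-modules
\[
0\to\Omega_{G/e}\xrightarrow{\psi}\Omega_G/\lambda\Omega_G\xrightarrow{\phi}\Omega_H\otimes\K[w]\to0
\]
is exact, where $\psi(\by^c)=y_e\by^c-z_e\by^c$ and $\phi(\by^c)=w^{s-1}\by^{c'}$.
\end{proposition}
\begin{proof}
Let $\varepsilon\in\{0,1\}$. Fix a representative $c'$ of a class of $H$ with $c'(Z)\geq\varepsilon$ for all directed cycles $Z$ of $H$. Since $H$ is connected, the classes of $G$ above it correspond bijectively to the pairs $(i,s)$ with $i=c(e^+)$. Let $d_{12}$ be the least $c'$-length of a directed path from $v_1$ to $v_2$ in $H$, and define $d_{21}$ likewise. Then $d_{12}+d_{21}\geq\varepsilon$.

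The inequalities $c(Z)\geq\varepsilon$ for the cycles $Z\neq e^+e^-$ say that
\begin{equation}\label{int_eq}
\varepsilon-d_{21}\ \leq\ i\ \leq\ s-\varepsilon+d_{12}.
\end{equation}
The cycle $e^+e^-$ adds the condition $s\geq\varepsilon$. For $s=0$, the inequalities \eqref{int_eq} are exactly the remaining cycle conditions for $G/e$.

Take $\varepsilon=0$. The number of solutions of \eqref{int_eq} is $s$ plus the number for $s=0$. So the Hilbert function of $S/J_G$ satisfies \eqref{hf_eq}. A loop adjoins two free variables. For a bridge $f$, equivalence moves weight freely between $f^+$ and $f^-$, so the Hilbert function is that of $G/f$. The first claim follows by induction on the number of edges.

Take $\varepsilon=1$, and for $s\geq0$ let $N_s$ be the span of the solutions of \eqref{int_eq}. The part of $\Omega_{G/e}$ above $c'$ is $N_0$, and the part of $\Omega_G$ above $c'$ is $\bigoplus_{s\geq1}N_s$. For $s\geq1$ the interval \eqref{int_eq} is non-empty, and it has one more element than the interval for $s-1$. The variable $y_e$ sends $i$ to $i+1$, while $z_e$ fixes $i$. Hence $\lambda$ maps $N_{s-1}$ isomorphically onto the vectors of $N_s$ with coefficient sum zero. The map $\phi$ takes the coefficient sum, so the sequence is exact.

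Both maps are $S'$-linear, and $\phi$ commutes with $w$. Finally, $y_e\psi(\by^c)=\lambda\cdot y_e\by^c$ lies in $\lambda\Omega_G$, so $w$ annihilates the image of $\psi$.
\end{proof}

\section{The Toppling and Interpolating Tutte Short Exact Sequences}

\subsection{Specialisation}

Form $\widehat G$ from $G$ by adding $\theta_u$ \emph{new} edges between $q$ and each $u\neq q$. When $t=1$ we also allow $\theta=0$. Let $S$ now be the polynomial ring on the arcs of $\widehat G$, and define $\pi:S\to\cR$ as follows:
\begin{itemize}
\item an arc of $G$ goes to the variable of its head;
\item a new arc leaving $q$ goes to $1$;
\item a new arc entering $q$ goes to $t$.
\end{itemize}
The cut binomial of a set $U\not\ni q$ goes to $\bx^{D_U}-t^{\theta(U)}\bx^{D_{U^c}}$. Thus $J_{\widehat G}\cR=I_{G,t}$. This ideal has height at least $n-1$ by Lemma \ref{zero_lem}. Lemmas \ref{perf_lem} and \ref{betti_lem} give
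\begin{equation}\label{spec_eq}
\Omega_{\widehat G}\otimes_S\cR=C_{G,t},\qquad\Tor_i^S(\Omega_{\widehat G},\cR)=0\quad(i>0),
\end{equation}
where the new edges have degree zero. The same holds for $\widehat G\setminus e$ and $\widehat G/e$. If a new edge becomes a loop in $\widehat G/e$, it only adjoins two free variables, and this does not affect the specialisation.

For an acyclic orientation $\A$ of $G$, multiply the variables of the arcs of $\A$ and both variables of every loop and every new edge. This monomial meets every directed cycle, so it lies in $\Omega_{\widehat G}$. We define $[\A]$ to be its image in $C_{G,t}$. The cut binomial of $\{u\}$ gives \eqref{flip_eq}.

\begin{lemma}
The elements $[\A]$ generate $C_{G,t}$.
\end{lemma}
\begin{proof}
Let $\by^c\in\Omega_{\widehat G}$ with $c\geq0$. The arcs on which $c$ vanishes contain no directed cycle. So they all point backwards in some linear order on $V$. Then $\by^c$ is a multiple of the product of all forward arcs and all loop arcs, and this product lies in $\Omega_{\widehat G}$.

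Move the vertices that follow $q$ to the front of the order. This reverses a directed cut, so it does not change the product in $S/J_{\widehat G}$. Now all new non-loop edges point to $q$. The opposite arcs are sent to $1$ by $\pi$, so the product specialises to some $[\A]$.
\end{proof}

\begin{proposition}{\rm\bf (Six-Term Sequence)}\label{six_prop}
For every sink $q$ and every $t$, the formulas \eqref{maps_eq} define homomorphisms, and there is a graded exact sequence
\begin{multline*}
0\to(0:_{C_{G/e,t}}x)(-1)\to(0:_{C_{G,t}}L)(-1)\to(0:_{C_{H,t}}L)(-1)\\
\to C_{G/e,t}/xC_{G/e,t}\xrightarrow{\psi_t}\oC_{G,t}\xrightarrow{\phi_t}\oC_{H,t}\to0 .
\end{multline*}
\end{proposition}
\begin{proof}
Since $\pi(\lambda)=-L$, the map $\pi$ induces $S'[w]\to\cR_e:=\cR/(L)$ with $w\mapsto x$. Apply $\Tor^{S'[w]}(-,\cR_e)$ to Proposition \ref{law_prop} for $\widehat G$. The form $\lambda$ is a non-zero divisor on $S$ and on $\Omega_{\widehat G}$. Together with \eqref{spec_eq}, this gives
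\[
\Tor_i^{S'[w]}(\Omega_{\widehat G}/\lambda\Omega_{\widehat G},\cR_e)=\Tor_i^S(\Omega_{\widehat G},\cR_e)=\Tor_i^\cR(C_{G,t},\cR_e).
\]
Likewise, the third module of Proposition \ref{law_prop} gives $\Tor_i^\cR(C_{H,t},\cR_e)$. These are the Koszul homology modules of $L$.

The first module is resolved by the tensor product of its $S'$-resolution with the Koszul complex of $w$. By \eqref{spec_eq}, it gives the Koszul homology of $x$ on $C_{G/e,t}$. This proves exactness.

It remains to identify the maps. Clearly $\phi$ sends the monomial of $\A'$ to that of $\A'\setminus e$. The monomial of an orientation $\A$ of $G/e$ contains $y_fz_f$ for each of the $m_e-1$ edges $f$ of $G$ parallel to $e$. Orient these edges in the same way as $e$. Multiplying by $y_e$ gives $\prod_f z_f$ times the monomial of $\A_{e^+}$. Multiplying by $z_e$ gives $\prod_f y_f$ times the monomial of $\A_{e^-}$. Both products specialise to $x^{m_e-1}$.
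\end{proof}

\subsection{Exactness over $\K[t]$}

\begin{proof}[Proof of Theorem \ref{family_theo}(i)]
Let $U_1,\dots,U_j$ be the level sets of $k\delta$, and put $N=\sum_l\theta(U_l)>0$. No $U_l$ contains $q=v_2$. So Lemma \ref{level_lem} gives $x_1^k-t^Nx_2^k\in I_{H,t}$.

At a zero of $I_{H,t}+(L)$ we therefore have $x_2=0$ or $t^N=1$. By Lemma \ref{zero_lem}, this zero set has dimension at most one in $(n+1)$-space. The associated primes of the perfect module $C_{H,t}$ contain $I_{H,t}$ and have height $n-1$. Hence none of them contains $L$. Thus $(0:_{C_{H,t}}L)=0$, and Proposition \ref{six_prop} completes the proof.
\end{proof}

\subsection{The Kernel of $\psi_t$}\label{ker_subsect}

Let $q=v_2$ and $t\in\K$.

\begin{lemma}\label{sat_lem}
The ideals $I_{G,t}R_e$, $I_{H,t}R_e$ and $I_{G/e,t}+(b_t)$ have the same saturation $\bar I$ with respect to $x$.
\end{lemma}
\begin{proof}
If $t=0$, each of them contains a power of $x$. Suppose that $t\neq0$. By Lemma \ref{zero_lem}, inverting $x$ makes every variable a unit in each of the three quotient rings. So it suffices to compare the ideals in the Laurent polynomial ring.

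There, each generator is a unit multiple of $\bx^{\Delta\one_U}-t^{\theta(U)}$. Hence the generators indexed by single vertices suffice. Modulo $L$ they are the same for $G$ and for $H$. Those indexed by $v_3,\dots,v_n$ generate $I_{G/e,t}$, and the one indexed by $v_1$ is a unit multiple of $b_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{family_theo}(ii)]
Only the kernel remains to be found. The ring $\bar A=R_e/\bar I$ is either zero or Cohen--Macaulay of dimension one with parameter $x$. Put $W=\omega_{\bar A}(1-g)$ and $\mu=\dim_\K\bar A/x\bar A=\dim_\K W/xW$.

Let $A=R/I_{G,t}$, so that $C_{G,t}=\omega_A(1-g)$. The kernel of $A/LA\to\bar A$ is killed by a power of $x_2$, which is a non-zero divisor on $\omega_A$. Hence
\[
(0:_{\omega_A}L)=\Hom_A(A/LA,\omega_A)=\Hom_A(\bar A,\omega_A)=\omega_{\bar A}.
\]
By Lemma \ref{sat_lem}, the same argument applies to $H$ and $G/e$, whose genera are $g-1$ and $g$. We obtain
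\begin{equation}\label{W_eq}
(0:_{C_{G,t}}L)\cong W,\qquad(0:_{C_{H,t}}L)\cong W(1),\qquad(0:_{C_{G/e,t}}b_t)\cong W .
\end{equation}

Write $C=C_{G/e,t}$, and let $\mathcal K\subseteq C/xC$ be the kernel of $\psi_t$. Since $x$ is a non-zero divisor on $C$, Proposition \ref{six_prop} gives an exact sequence
\[
0\to W(-1)\to W\to\mathcal K\to0 .
\]
So $\bar I$ annihilates $\mathcal K$. Also, $\mathcal K$ has the Hilbert series of $W/xW$, and so it has dimension $\mu$.

The module $C/xC$ is dual to $R_e/(I_{G/e,t}+(x))$. Hence $(0:_{C/xC}\bar I)$ is dual to $\bar A/x\bar A$ and also has dimension $\mu$. It follows that $\mathcal K=(0:_{C/xC}\bar I)$.

Finally, $b_txc=0$ implies $b_tc=0$ for $c\in C$. So the image of $(0:_Cb_t)$ in $C/xC$ is isomorphic to $W/xW$. It is annihilated by $\bar I$ and has dimension $\mu$. It therefore equals $\mathcal K$.
\end{proof}

\subsection{The Toppling Case}

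From now on $t=1$. The following description of $C_G$ is implicit in \cite{MS13}.

\begin{lemma}\label{basis_lem}
The module $C_G$ has a basis $\cl X$ indexed by the unwinnable classes $X\in\Pic(G)$. It satisfies
\[
x_u\cl X=\cl{X-u},\qquad[\A]=\cl{D_\A},\qquad\deg\cl X=g-1-\deg X .
\]
The map $\psi_1$ preserves the class of $X$ in $\Pic_e$. The map $\phi_1$ sends $\cl X$ to an element $\cl{X'}$ with $X'=X-v_{1,2}$ in $\Pic_e$.
\end{lemma}
\begin{proof}
Inverting $x_q$ in $R/I_G$ gives $\K[\Pic(G)]$. So the local cohomology module $H^1_\m(R/I_G)$ has a basis indexed by the unwinnable classes, and $\omega_{R/I_G}$ is its graded dual.

The map $\pi$ induces a homomorphism from the classes of arc functions to $\Pic(G)$. It sends the sum of all arcs to the valency divisor ${\rm val}$. By \eqref{spec_eq}, the component of $C_G$ in degree ${\rm val}-\one-X$ therefore has dimension one if $X$ is unwinnable, and is zero otherwise.

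The graded map $C_G\to\K[\Pic(G)]$ induced by $\pi$ sends each $\bx^F[\A]$ to a group element. These elements span $C_G$, so the map is injective. We let $\cl X$ be the element that is sent to ${\rm val}-\one-X$. Then $\bx^F[\A]=\cl{D_\A-F}$. The assertions about the maps follow from \eqref{maps_eq}.
\end{proof}

Let $\Gamma$ be $G$ or $H$. In large degrees $C_\Gamma$ agrees with $\K[\Pic(\Gamma)]$, so $\oC_\Gamma$ has dimension $p_e$ in each large degree. Comparing the kernel and cokernel of $x$ gives the first equality below:
\begin{equation}\label{count_eq}
\dim(0:_{\oC_\Gamma}x)+p_e=\dim C_\Gamma/(x_1,x_2)C_\Gamma=\dim R/(I_\Gamma+(x_1,x_2)).
\end{equation}
For the second, note that $C_\Gamma/x_2C_\Gamma$ is dual to $R/(I_\Gamma+(x_2))$. On these finite-dimensional spaces, the kernel and cokernel of $x_1$ have equal dimension.

\begin{proof}[Proof of Theorem \ref{topp_theo}]
The kernel and the exactness are given by Theorem \ref{family_theo}(ii) at $t=1$. In that proof $\bar A[x^{-1}]=\K[\Pic_e]$, so $\mu=p_e$. Since $\dim C_{G/e}/xC_{G/e}=\tau(G/e)$, the image of $\psi_1$ has dimension $\tau(G/e)-p_e$.

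The image lies in $(0:_{\oC_G}x)$. If $U$ separates $v_1$ from $v_2$, then both monomials of its binomial in $I_G$ lie in $(x_1,x_2)$, because of the edge $e$. The other binomials are those of $G/e$. Hence
\[
R/(I_G+(x_1,x_2))=R_e/(I_{G/e}+(x)).
\]
By \eqref{count_eq}, the module $(0:_{\oC_G}x)$ also has dimension $\tau(G/e)-p_e$.
\end{proof}

\begin{remark}
The kernel of $\Pic(G/e)\to\Pic_e$ is generated by the difference of the two exponents of $b$. So $(0:_{C_{G/e}}b)$ has an explicit basis. It consists of the sums $\sum_{X\mapsto p}\cl X$, one for each $p\in\Pic_e$ that is not the class of an effective divisor. \qed
\end{remark}

\section{Split Exactness}

In this section $t=1$ and $\theta=0$. The divisors $D_U$ are computed in $H$, and $k$ is the order of $\delta$ in $\Pic(H)$. If \eqref{topp_seq} splits, then it splits as a sequence of graded modules, since the degree-zero component of a section is a section.

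\subsection{Corners}

Call $F\in\Pic(H)$ a \emph{corner} if $F$ is winnable while $F-v_1$ and $F-v_2$ are not. The corners index a basis of $R/(I_H+(x_1,x_2))$. The subgroup $\Z v_1+\Z v_2$ has $p_e$ cosets in $\Pic(H)$. Each coset contains a corner, for instance any winnable class of least degree in it. By \eqref{count_eq}, the following condition holds if and only if $x$ is a non-zero divisor on $\oC_H$:
\begin{center}
(U)\quad every coset of $\Z v_1+\Z v_2$ contains exactly one corner.
\end{center}
Put $X_0=(k-1)v_1-v_2$ and $\varrho=x_1^k-x_2^k$.

\begin{lemma}\label{corner_lem}
Assume {\rm(U)}. The unwinnable classes in the coset of a corner $F$ are the classes $X_0+F-iv_1-i'v_2$ with $i,i'\geq0$. Hence $C_H$ is a free module over $\K[x_1,x_2]/(\varrho)$, with basis the elements $\cl{X_0+F}$ for the corners $F$.
\end{lemma}
\begin{proof}
Each class in the coset can be written uniquely as $F+iv_1+i'v_2$ with $0\leq i\leq k-1$. By (U), the winnable classes are obtained from $F$ by adding chips at $v_1$ and $v_2$. So this class is unwinnable exactly when $i'\leq-1$.
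\end{proof}

\subsection{Necessity}

Suppose that $\sigma$ is a graded section of $\phi_1$. By Theorem \ref{topp_theo}, $\oC_G=(0:_{\oC_G}x)\oplus\sigma(\oC_H)$. So $x$ is a non-zero divisor on $\oC_H$, and (U) holds.

\begin{proposition}
Condition {\rm(S1)} holds.
\end{proposition}
\begin{proof}
Let $\mathbf F$ be the minimal free resolution of $\Omega_H$ over $S'$. By \eqref{spec_eq}, $\mathbf P=\mathbf F\otimes R$ resolves $C_H$. Put $\mathbf Y=\mathbf P\otimes_RR_e$. Let $\mathbf X$ be the tensor product of $R_e$ with a graded free resolution of $\Omega_G/\lambda\Omega_G$ over $S'[w]$. The map $\phi$ lifts to a chain map $\Phi:\mathbf X\to\mathbf Y$, which induces $\phi_1$ on ${\rm H}_0$. By the proof of Proposition \ref{six_prop} and by \eqref{W_eq},
\[
{\rm H}_1(\mathbf Y)=(0:_{C_H}L)(-1)\cong W,\qquad {\rm H}_1(\mathbf X)\cong W(-1).
\]
By Lemma \ref{corner_lem}, $(0:_{C_H}L)=(\varrho/L)C_H$. So the least degree of $W$ is $d_0=\ell+k$, and ${\rm H}_1(\mathbf X)$ vanishes in degree $d_0$.

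Let $\nu$ be a basis element of $P_0$. Let $\xi\in P_1$ be any element of degree $d_0$ with $\partial\xi=\varrho\nu$. Its image $\bar\xi\in Y_1$ is a cycle, and its homology class corresponds to $(\varrho/L)\nu\in C_H$. This class is non-zero by Lemma \ref{corner_lem}. We claim that $\xi\notin\m P_1$, where $\m$ is the ideal of the variables.

Lift $\sigma$ to graded maps $s_i:Y_i\to X_i$ for $i=0,1$, commuting with $\partial$. The cycle $s_1\bar\xi$ has degree $d_0$, so it is a boundary. Hence $\Phi s_1\bar\xi$ is a boundary too. Since $\phi_1\sigma=1$, there is a graded map $\kappa:Y_0\to Y_1$ with $\Phi s_0-1=\partial\kappa$. The map $\eta=\Phi s_1-1-\kappa\partial$ sends $Y_1$ into the cycles.

If $\xi\in\m P_1$, then $\eta(\bar\xi)=\Phi s_1\bar\xi-\bar\xi$ is a combination of cycles of degree less than $d_0$. These are boundaries, so $\bar\xi$ is a boundary. This contradiction proves the claim.

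We now choose $\xi$. Lemma \ref{level_lem}, applied to the level sets of $k\delta$, gives
\[
\varrho=\sum_l\mu_l\,(\bx^{D_{U_l}}-\bx^{D_{U_l^c}})
\]
for some monomials $\mu_l$. The ideal $J_H$ annihilates $\Omega_H$. So there is a multihomogeneous $\xi_l\in F_1$ whose boundary is $\nu$ times the cut binomial of $U_l$. Take $\xi=\sum_l\mu_l\pi(\xi_l)$.

The multidegree of $\xi_l$ is the indicator vector of the loops together with the cut of $U_l$. By Lemma \ref{betti_lem}, $\pi(\xi_l)\in\m P_1$ unless this set is a flat of rank one. By the claim, there is an $l$ such that $\mu_l=1$ and the cut of $U_l$ is a class of parallel edges. This cut has $k$ edges and separates $v_1$ from $v_2$.
\end{proof}

\begin{proposition}
Condition {\rm(S2)} holds.
\end{proposition}
\begin{proof}
Let $\mathcal O$ be the orbit of $(k-1)v_1$ in $\Pic(G)$ under addition of $\delta$. We first show that every class in $\mathcal O+v_1=\mathcal O+v_2$ is winnable on $G$. Each level set of $k\delta$ satisfies $\Delta_G\one_{U_l}=\Delta_H\one_{U_l}+\delta$. So $(k+j)\delta\sim_G0$, and $kv_1+l\delta\sim_GF_l\geq0$ for $0\leq l\leq j$. Also, $kv_1-i\delta$ is effective for $0\leq i\leq k$. These classes exhaust $\mathcal O+v_1$.

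It follows that the elements $\cl Y$, for unwinnable $Y\in\mathcal O$, form a basis of one $\Pic_e$-graded component of $C_G/(x_1,x_2)C_G$. By Lemma \ref{basis_lem}, it is the only component that $\phi_1$ maps to the component of $\cl{X_0}$.

Suppose that (S2) fails for $U$, so that $D_U$ is a corner. Lift $\sigma\cl{X_0+D_U}$ to an element $\sum_Y\gamma(Y)\cl Y$ of $C_G$, and set $\gamma=0$ on winnable classes. Both $\bx^{D_U}$ and $\bx^{D_{U^c}}$ send $\cl{X_0+D_U}$ to $\cl{X_0}$ in $C_H$. On $G$, however, $D_{U^c}\sim_GD_U+\delta$. So for an unwinnable $Y\in\mathcal O$, the coefficient of $\cl Y$ in $\sigma\cl{X_0}$ modulo $x$ equals
\[
\gamma(Y+D_U)=\gamma(Y+\delta+D_U).
\]
If this coefficient is non-zero, then $Y+\delta+D_U$ is unwinnable. Then $Y+\delta$ is unwinnable and has the same coefficient. Repeating the argument shows that all of $\mathcal O$ is unwinnable, which is false for $(k-1)v_1$.

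So all these coefficients vanish, and $\cl{X_0}=\phi_1\sigma\cl{X_0}$ is zero modulo $x$. This contradicts Lemma \ref{corner_lem}, because $0$ is a corner.
\end{proof}

\subsection{Sufficiency}

\begin{proposition}
If {\rm(S1)} and {\rm(S2)} hold, then \eqref{topp_seq} splits.
\end{proposition}
\begin{proof}
The cut in (S1) divides $H$ into connected graphs $H_1\ni v_1$ and $H_2\ni v_2$. Its edges join a vertex $u_1$ of $H_1$ to a vertex $u_2$ of $H_2$. Summing an equation $\Delta_Hh=k'\delta$ over $H_1$ shows that the size of the cut divides $k'$. So the size of the cut is the order $k$ of $\delta$. For $k'=k$ we get $h(u_1)-h(u_2)=1$, and therefore $ku_i\sim kv_i$ on $H_i$.

{\bf Step 1: Condition (U).} Splitting each cut into its parts in $H_1$, in $H_2$ and between them gives $I_H=I_{H_1}R+I_{H_2}R+(x_{u_1}^k-x_{u_2}^k)$. Hence
\[
I_H+(x_1,x_2)=I_{H_1}R+I_{H_2}R+(x_1,x_2).
\]
This ideal has colength $\tau(H_1)\tau(H_2)=\tau(H)/k=p_e$, so (U) holds. Moreover, an effective divisor $F=F_1+F_2$, with $F_i$ supported on $H_i$, represents a corner if and only if each $F_i-v_i$ is unwinnable on $H_i$.

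{\bf Step 2: Transferring corners to $G$.} Let $F$ and $F'$ be effective representatives of the same corner. Connect them by Lemma \ref{level_lem}. If some $U_l$ separated $v_1$ from $v_2$, then $F_{l-1}\geq D_{U_l}\sim_HD_{U_l^c}$ and (S2) would make $F-v_1$ or $F-v_2$ winnable. So no $U_l$ separates them, and $F\sim_GF'$. Below we always represent corners by effective divisors.

{\bf Step 3: Unwinnable divisors on $G$.} Put $Z=ku_1-v_2$. Let $F=F_1+F_2$ be a corner, and let $w_i$ be a vertex of $H_i$ such that $F_i-w_i$ is unwinnable on $H_i$, for $i=1,2$. We claim that
\begin{equation}\label{unwin_eq}
Z+F+(v_1-w_1)+(v_2-w_2)\quad\text{is unwinnable on }G.
\end{equation}
By Subsection \ref{div_subsect} and Step 2, we may assume that $F_i-w_i\leq D_{\A_i}$ for acyclic orientations $\A_i$ of $H_i$. Extend them to $G$ by directing $e$ and the cut from $H_1$ to $H_2$. The resulting orientation $\A$ is acyclic, and $D_\A=D_{\A_1}+D_{\A_2}+ku_1+v_1$. This divisor dominates the one in \eqref{unwin_eq}, which proves the claim.

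{\bf Step 4: A section modulo $x$.} Taking $w_i=v_i$ shows that $Z+F$ is unwinnable on $G$. By Lemma \ref{corner_lem} and Step 2, we can define a $\K$-linear map
\[
\sigma_0:\oC_H/x\oC_H\to\oC_G/x\oC_G,\qquad\cl{X_0+F}\mapsto\cl{Z+F}.
\]
We check that it commutes with each $x_u$. If $F-u$ is winnable on $H$, then $F-u$ is a corner, and Step 2 gives the commutation.

Otherwise, $x_u\cl{X_0+F}$ is zero modulo $x$, by Lemma \ref{corner_lem}. Suppose that $u$ lies in $H_1$; the case of $H_2$ is the same. Then $F_1-u$ is unwinnable on $H_1$. By \eqref{unwin_eq} with $w_1=u$ and $w_2=v_2$,
\[
x_u\cl{Z+F}=x_1\cl{Z+F-u+v_1},
\]
which is also zero modulo $x$.

By Lemma \ref{basis_lem}, $\phi_1\cl{Z+F}=\cl{X'}$ for an unwinnable class $X'$ in the $\delta$-orbit of $Z+F-v_1\sim_HX_0+F$. By Lemma \ref{corner_lem}, the only such class is $X_0+F$. So $\sigma_0$ is a section of $\phi_1$ modulo $x$.

{\bf Step 5: The splitting.} Let $N=\ker\phi_1$. We have $xN=0$, and $x$ is a non-zero divisor on $\oC_H$. Hence
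\[
0\to N\to\oC_G/x\oC_G\to\oC_H/x\oC_H\to0
\]
is exact, and $\sigma_0$ splits it. The composite $\oC_G\to\oC_G/x\oC_G\to N$ is a retraction onto $N$.
\end{proof}

This completes the proof of Theorem \ref{split_theo}.

\section{Applications}

\subsection{Simple Graphs and Parallel Edges}

\begin{proof}[Proof of Corollary \ref{split_cor}]
Let $G$ be simple. Then (S1) forces $k=1$. Lemma \ref{level_lem} shows that the cuts of the level sets of $\delta$ are single edges, and that they form a path from $v_1$ to $v_2$. The edges of this path are bridges of $H$, so $e$ lies on exactly one cycle.

Conversely, suppose that $H$ has a unique path from $v_1$ to $v_2$. Its edges are bridges, so its vertices are linearly equivalent on $H$. This gives (S1). It also gives (S2), since the path leaves each set $U$ in (S2) at a vertex carrying a chip of $D_U$.

If $m_e\geq2$, then every cut of $H$ separating $v_1$ from $v_2$ contains the edges between them. So (S2) always holds, and (S1) holds exactly when these edges form a cut.
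\end{proof}

\subsection{Merino's Theorem via the Toppling Sequence}

\begin{proof}[Proof of Corollary \ref{merino_cor}]
At $t=1$ the maps of Proposition \ref{law_prop} are homogeneous for the grading by $\Pic_e$. So is the sequence of Proposition \ref{six_prop}, with the shifts given in Lemma \ref{basis_lem}. Write $v=v_{1,2}$. The Euler characteristic of this sequence in the class $p$ gives
\[
u_G(p)-u_G(p+v)=u_{G/e}(p)-u_{G/e}(p+v)+u_H(p-v)-u_H(p).
\]
Thus $u_G(p)-u_{G/e}(p)-u_H(p-v)$ is unchanged when $v$ is added to $p$. It vanishes when $p$ has large degree, so it vanishes for all $p$.
\end{proof}

By Lemma \ref{basis_lem}, the Hilbert series of $C_G$ is $\sum_X\zeta^{g-1-\deg X}$, summed over the unwinnable classes $X$. Corollary \ref{merino_cor} shows that it is the sum of the Hilbert series of $C_{G/e}$ and $C_{G\setminus e}$. For a tree with $\ell$ loops it equals $\zeta^\ell/(1-\zeta)$. By induction it equals $T_G(1,\zeta)/(1-\zeta)$, where $T_G$ is the Tutte polynomial. This is Merino's theorem in the form stated in \cite{Man22}.

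\end{document}
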